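# Isoparametric Laurent Polynomials on Damek–Ricci Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all isoparametric functions on a Damek–Ricci space that have the form $G(v,z,t)/t^k$ in the half-space model, where $G$ is a polynomial and $k$ is arbitrary. The case $k=1$ is due to Csikós and Horváth. Up to reparametrization, exactly one further type occurs. It has $k=2$ and exists precisely when the center of the underlying Heisenberg-type algebra has odd dimension. In every non-symmetric space of this kind it gives new isoparametric hypersurfaces. We also construct, in every non-symmetric space with center of dimension 3 or 7, isoparametric families that are not congruent to any family in the classification.

## 1. Introduction

A hypersurface is isoparametric when it and all sufficiently close parallel hypersurfaces have constant mean curvature. É. Cartan [3] determined these hypersurfaces in real hyperbolic spaces. J. C. Díaz-Ramos, M. Domínguez-Vázquez and V. Sanmartín-López [10] did so in complex hyperbolic spaces. As far as we know, the problem is open for the quaternionic hyperbolic spaces and the Cayley hyperbolic plane.

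All these spaces belong to the class of harmonic solvable groups discovered by E. Damek and F. Ricci [8]. In this generality, Díaz-Ramos and Domínguez-Vázquez [9] constructed isoparametric tubes about subgroups containing the center of the nilradical. B. Csikós and M. Horváth [5] found the sphere-like hypersurfaces. In [6] they classified the isoparametric functions of the form $G/t$, where $G$ is a polynomial in the coordinates $(v,z,t)$ of the half-space model.

The tubes about $\mathbb R\mathbf H^l$ in $\mathbb C\mathbf H^l$ escape that classification, as they require the denominator $t^2$. A generalization of this example, based on a splitting of the $v$-variable, is shown in [6] never to be isoparametric in other Damek–Ricci spaces. This led to the suggestion that the example may be sporadic.

We remove the restriction on the power of $t$. Main Theorem 3.1 classifies all isoparametric functions in $\mathbb R[v,z,t,t^{-1}]$. It shows that the example is not sporadic: if the $z$-variable is split as well, one obtains an isoparametric function in every Damek–Ricci space with odd-dimensional center. Nothing else appears for any power of $t$.

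One might then hope that every isoparametric family is congruent to one in this list. Theorem 6.2 disproves this. We do not obtain a classification of all isoparametric hypersurfaces, nor of all rational isoparametric functions.

Section 2 fixes notation and recalls known facts. Section 3 states the Main Theorem, verifies the new examples, and reduces the problem to a normalized system of equations. Sections 4 and 5 solve this system according to the behavior of the solution under dilations. Section 6 describes the new focal varieties and constructs the examples outside the list.

## 2. Preliminaries

### 2.1. Isoparametric functions

A non-constant smooth function $F$ is *isoparametric* if $\Delta F=a\circ F$ and $\|\nabla F\|^2=b\circ F$, where $a$ is continuous and $b$ is $\mathcal C^2$ on the range of $F$.

**Theorem 2.1** ([13], [11]). *On a complete connected manifold, the singular level sets (focal varieties) of an isoparametric function are smooth minimal submanifolds, and the regular level sets are tubes about them.*

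### 2.2. Damek–Ricci spaces

Let $\mathfrak v$ and $\mathfrak z$ be Euclidean spaces of dimensions $n$ and $m$. Let $z\mapsto J_z$ be a linear map from $\mathfrak z$ to the skew-adjoint operators on $\mathfrak v$ with $J_z^2=-|z|^2$. Define a bracket by $\langle[v_1,v_2],z\rangle=\langle J_zv_1,v_2\rangle$ and put $Q=m+n/2$. We assume $n,m\ge1$, since the degenerate cases are real hyperbolic spaces. A *submodule* is a subspace of $\mathfrak v$ invariant under all $J_z$.

The Damek–Ricci space is the group $S=\mathfrak v\times\mathfrak z\times\mathbb R_+$ with multiplication
$$(v_1,z_1,t_1)(v_2,z_2,t_2)=\bigl(v_1+\sqrt{t_1}\,v_2,\ z_1+t_1z_2+\tfrac12\sqrt{t_1}\,[v_1,v_2],\ t_1t_2\bigr),$$
and the left-invariant metric that is standard at $e=(0,0,1)$. We identify the subgroup $N=\{t=1\}$ with the boundary $\{t=0\}$ of the half-space. The subgroup $A=\{(0,0,t)\}$ is called the *axis*.

Let $\mathbf e_i$ be an orthonormal basis of $\mathfrak v$, and let $D_i=\partial_{\mathbf e_i}-\frac12\partial_{[\mathbf e_i,v]}$. Then
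$$\|\nabla f\|^2=t\sum_i(D_if)^2+t^2|f_z|^2+t^2f_t^2,\qquad \Delta=t\sum_iD_i^2+t^2\Delta_z+t^2\partial_t^2-(Q-1)t\partial_t.\tag{1}$$

### 2.3. Coordinates on the half-space model

Put $s=t+|v|^2/4$ and $\zeta=(s,z)$. An element $\omega=(\omega_0,\omega')\in\mathbb R\oplus\mathfrak z$ acts on $\mathfrak v$ by $\omega v=\omega_0v+J_{\omega'}v$. Its adjoint is $\bar\omega=(\omega_0,-\omega')$. Let $e_0=(1,0),e_1,\dots,e_m$ be an orthonormal basis of $\mathbb R\oplus\mathfrak z$.

In the coordinates $(v,\zeta)$, formulae (1) become $\|\nabla f\|^2=t\,\Gamma(f)$ and $\Delta f=t\,\mathbf Lf$, where
$$\begin{aligned}\Gamma(f)&=|f_v|^2+\langle f_v,f_\zeta v\rangle+s|f_\zeta|^2,\\ \mathbf Lf&=\Delta_vf+\sum_a\langle e_av,\partial_v\rangle\partial_{e_a}f+s\Delta_\zeta f-(m-1)f_s.\end{aligned}\tag{2}$$
We write $\Gamma(\cdot,\cdot)$ for the polarization of $\Gamma$. For $h=G/t^k$ we get
$$\|\nabla h\|^2=k^2h^2+t^{1-2k}\bigl(\Gamma(G)-2kGG_s\bigr),\qquad \Delta h=k(k+Q)h+t^{1-k}\bigl(\mathbf LG-2kG_s\bigr).\tag{3}$$

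Left translations by elements of $A$ are the dilations $\delta_\lambda(v,z,t)=(\lambda v,\lambda^2z,\lambda^2t)$. The words *degree* and *homogeneous* refer to these dilations unless a variable is specified. Thus $v$ has degree 1, while $z$, $t$ and $s$ have degree 2. Set
$$\beta=\frac{|\zeta|^2}{t},\qquad \iota(v,z,t)=\frac{(-\bar\zeta v,\,-z,\,t)}{|\zeta|^2},\qquad \mathcal C(y)=\mathbb Ry\oplus J_{\mathfrak z}y\quad(y\in\mathfrak v).$$
The inversion $\iota$ is an involutive diffeomorphism of $S$. We use the following known facts; see [2, Chapter 4], [5], [4] and [7].

**(F1)** The distance from $x_0=(v_0,z_0,t_0)$ satisfies
$$4tt_0\cosh^2\tfrac{d(x,x_0)}2=\bigl(t+t_0+\tfrac14|v-v_0|^2\bigr)^2+\bigl|z-z_0+\tfrac12[v,v_0]\bigr|^2.$$
Hence, up to additive constants, the Busemann functions are $-\log t$ and the $N$-translates of $\log\beta$. They have Laplacian $Q$.

**(F2)** A geodesic ray is either an upward vertical half-line or converges to a point of $\{t=0\}$.

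**(F3)** The submanifold $\{v=0\}$ is totally geodesic of curvature $-1$. The Jacobi operators of its unit tangent vectors act on its normal spaces as $-\frac14$.

**(F4)** The space $S$ is symmetric if and only if every $\mathcal C(y)$ is a submodule (the $J^2$-condition). In that case $\iota$ is an isometry. Otherwise every isometry is a left translation composed with an orthogonal automorphism $(v,z,t)\mapsto(Uv,U'z,t)$.

**Lemma 2.2.** *Let $Yf=\Gamma(|\zeta|^2,f)-|\zeta|^2f_s$. If $f$ is a homogeneous polynomial of degree $4k-j$ with $Yf=2ksf$, then $f=|\zeta|^{2k}\,P\circ\iota$ for a homogeneous polynomial $P(v,z)$ of degree $j$.*

*Proof.* By (2), $Yf=\langle f_v,\zeta v\rangle+2s\langle f_\zeta,\zeta\rangle-|\zeta|^2f_s$. So $Y$ multiplies each of $|\zeta|^2$, $z$ and $\bar\zeta v$ by $2s$. Therefore the nowhere vanishing field $Y=\nabla\beta$ annihilates $f/|\zeta|^{2k}$ and the first two components of $\iota$. It follows that $(f/|\zeta|^{2k})\circ\iota$ does not depend on $t$. Being a smooth homogeneous function on $\mathfrak v\oplus\mathfrak z$, it is a polynomial. ∎

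## 3. Isoparametric functions within the class of Laurent polynomials

Let $\mathcal R=\mathbb R[v,z,t,t^{-1}]$. This ring is invariant under left translations.

Consider orthogonal decompositions $\mathfrak v=\mathfrak v_1\oplus\mathfrak v_2$ and $\mathfrak z=\mathfrak z_1\oplus\mathfrak z_2$. Write $n_i=\dim\mathfrak v_i$ and $m_i=\dim\mathfrak z_i$, and let $\Pi$ denote orthogonal projections. We call the pair of decompositions *admissible* if
$$J_u\mathfrak v_1=\mathfrak v_2\ \text{ for all }0\ne u\in\mathfrak z_2,\qquad\text{and}\qquad m_2=m_1+1.$$

**Main Theorem 3.1.** *A non-constant function $F\in\mathcal R$ is isoparametric if and only if $F=p\circ\Phi\circ g$, where $\Phi$ is one of the following functions.*

1. *Type (i): $\Phi=t$.*
2. *Type (ii): $\Phi=|\Pi_{\mathfrak w}v|^2/t$, where $0\neq\mathfrak w\le\mathfrak v$ is a linear subspace.*
3. *Type (iii): $\Phi=(|\zeta|^2+\lambda\langle v,\sigma v\rangle+4\lambda^2)/t$, where $\lambda\in\{0,\frac12\}$ and $\sigma$ is a self-adjoint involution commuting with all $J_z$.*
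4. *Type (iv): for an admissible pair of decompositions,*
$$\Phi=\Psi:=\frac{\bigl(t+\frac12|\Pi_{\mathfrak v_2}v|^2\bigr)^2+\bigl|\Pi_{\mathfrak z_2}\bigl(z-\frac12[\Pi_{\mathfrak v_1}v,\Pi_{\mathfrak v_2}v]\bigr)\bigr|^2}{t^2}.$$

*Here $p$ is a polynomial (a Laurent polynomial for type (i)) whose derivative has no zero on the range of $\Phi$. The map $g$ is a left translation, except that for type (iv) in a symmetric space it may be any isometry.*

*Type (iv) exists if and only if $m$ is odd.*

Types (i)–(iii) are those of [6]. By (3), they satisfy
$$\begin{aligned}&\text{(ii)}&\|\nabla\Phi\|^2&=\Phi^2+4\Phi,&\Delta\Phi&=(Q+1)\Phi+2\dim\mathfrak w,\\ &\text{(iii)}&\|\nabla\Phi\|^2&=\Phi^2-16\lambda^2,&\Delta\Phi&=(Q+1)\Phi+2\lambda\operatorname{tr}\sigma.\end{aligned}\tag{4}$$

### 3.1. The functions of type (iv)

The case $\mathfrak z_1=0$ of the next computation is in [6, Section 6.4].

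**Proposition 3.2.** *Suppose $\mathfrak z_2\ne0$ and $J_u\mathfrak v_1=\mathfrak v_2$ for all $0\neq u\in\mathfrak z_2$. Then*
$$\|\nabla\Psi\|^2=4\Psi(\Psi-1),\qquad\Delta\Psi=2(Q+2)\Psi-2(m_1+2)+(m_2-m_1-1)\frac{|\Pi_{\mathfrak v_2}v|^2}{t}.$$
*In particular, $\Psi$ is isoparametric if and only if $m_2=m_1+1$.*

*Proof.* Write $v=x+y$ with $x\in\mathfrak v_1$ and $y\in\mathfrak v_2$. Put $w=\Pi_{\mathfrak z_2}(z-\frac12[x,y])$ and $K=t^2\Psi=(t+\frac12|y|^2)^2+|w|^2$. The hypothesis gives $n_2=n/2$ and $[\mathfrak v_j,\mathfrak v_j]\subset\mathfrak z_1$ for $j=1,2$.

Choose the basis $\mathbf e_i$ adapted to the decomposition. Then $D_iw=-\Pi_{\mathfrak z_2}[\mathbf e_i,y]$ for $\mathbf e_i\in\mathfrak v_1$, and $D_iw=0$ for $\mathbf e_i\in\mathfrak v_2$. Hence
$$\sum_i(D_iK)\mathbf e_i=2J_wy+(2t+|y|^2)y,\qquad\sum_i(D_iK)^2=4|y|^2K,$$
$$\sum_iD_i^2K=2n_2t+(2m_2+n_2+2)|y|^2.$$
Also $K_t=2t+|y|^2$, $|K_z|^2+K_t^2=4K$ and $\Delta_zK+K_{tt}=2m_2+2$. Substitution into (1) gives both formulae. Finally, $|y|^2/t$ is not a function of $\Psi$. ∎

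**Proposition 3.3.** *Admissible decompositions exist if and only if $m$ is odd.*

*Proof.* Necessity is clear. Let $m=2l-1$, write $J_a=J_{e_a}$, and let $\mathfrak z_2$ be spanned by $e_1,\dots,e_l$.

If $l\geq3$, choose a multiple $q$ of 4 with $l\le q\le2l-1$. Then $J_1\cdots J_q$ is a self-adjoint involution anticommuting with $J_1,\dots,J_l$. Take its eigenspaces as $\mathfrak v_1$ and $\mathfrak v_2$.

If $l=1$ or $l=2$, then $J_1$, respectively $J_1$ and $J_2$, make $\mathfrak v$ a Hermitian space over $\mathbb C$, respectively $\mathbb H$. Choose an orthonormal basis $x_j$ over this algebra. Let $\mathfrak v_1$ be the real span of the vectors $x_j$, respectively of the vectors $x_j$ and $J_1J_2x_j$. ∎

### 3.2. The normalized equations

The use of Lüroth's theorem in the next lemma follows [6].

**Lemma 3.4.** *Let $F\in\mathcal R$ be isoparametric and not a function of $t$ alone. Then*
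$$\mathcal A:=\{f\in\mathcal R: df\wedge dF=0\}=\mathbb R[h]$$
*for a function $h=G/t^k$, where $k\geq1$, $G$ is a polynomial not divisible by $t$, and*
$$\|\nabla h\|^2=k^2(h^2-\varepsilon),\qquad\Delta h=k(k+Q)h+c,\qquad\varepsilon\in\{0,\pm1\},\ c\in\mathbb R.\tag{$*$}$$

*Proof.* The rational functions $f$ with $df\wedge dF=0$ form a field of transcendence degree one. By the extended Lüroth theorem [12], such a subfield of a field of rational functions has a single generator $h=P_1/P_2$. We take $P_1$ and $P_2$ coprime.

Let $\varphi(h)\in\mathcal A$ be non-constant, and let $\mu\in\mathbb C\cup\{\infty\}$ be a pole of $\varphi$. The member $P_1-\mu P_2$ of the pencil (meaning $P_2$ if $\mu=\infty$) divides the reduced denominator of $\varphi(h)$. So it is a constant times a power of $t$. Two such members would make $F$ a function of $t$. Thus $\mu$ is unique, hence real or $\infty$, and a real Möbius transformation moves it to $\infty$. Then $h\in\mathcal R$ and $\mathcal A=\mathbb R[h]$.

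Where $dF\ne0$, the functions $\|\nabla h\|^2$ and $\Delta h$ are locally functions of $F$. So they lie in $\mathcal A$, say $\|\nabla h\|^2=b(h)$ and $\Delta h=a(h)$ with polynomials $a$ and $b$. Write $h=G/t^k$ with $k\in\mathbb Z$ and $t\nmid G$. If $k>0$, comparing poles at $t=0$ in (3) shows that $b$ and $a$ have leading terms $k^2x^2$ and $k(k+Q)x$. An affine change of $h$ then gives $(*)$.

Suppose $k\le0$. Then $b(h)$ vanishes at $t=0$, so $h$ is constant there. Subtracting this constant, we may assume $k<0$. By (3), the lowest term of $b$ is $k^2x^2$. The degree of $\|\nabla h\|^2$ is at most twice that of $h$, so $b=k^2x^2$. Hence $2kGG_t=\Gamma(G)\geq0$ on $S$, and $G^2$ is non-increasing in $t$. This forces $G_t=0$, so $\Gamma(G)=0$ and $G$ is constant, a contradiction. ∎

**Lemma 3.5.** *A non-zero function satisfying $(*)$ with $\varepsilon=0$ is a constant multiple of $t^{-k}$ or of an $N$-translate of $\beta^k$.*

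*Proof.* Since $\|\nabla h\|=k|h|$, the function has no zeros. So $h=\pm e^{ku}$ with $\|\nabla u\|=1$ and $\Delta u=Q\pm(c/k)e^{-ku}$.

A gradient line $\gamma$ of $u$ is a complete geodesic, which we parametrize so that $u(\gamma(\tau))=\tau$. Its two Busemann functions satisfy $-B_+\le u\le B_-$, with equality along $\gamma$. Hence $|\Delta u|\le Q$ along $\gamma$, which forces $c=0$. Now $B_--u$ is harmonic and attains its minimum 0, so $u=B_-$. Apply (F1). ∎

From now on, a *solution* is a non-constant function $h=G/t^k$, with $G$ a polynomial and $k\geq1$, that satisfies $(*)$ with $\varepsilon=\pm1$. If $\varepsilon=1$, then $|h|\geq1$, and we choose the sign so that $h\geq1$.

Write $h=\cosh kr$ with $r\geq0$ if $\varepsilon=1$, and $h=\sinh kr$ if $\varepsilon=-1$. Put
$$M=\{r=0\},\qquad\Lambda=\{\xi\in N: G(\xi,0)=0\}.$$
Off $M$ we have $\|\nabla r\|=1$. So $M\neq\emptyset$, and $|r|$ is the distance from $M$. The maps $x\mapsto\exp_x(-\frac\theta2\nabla r^2)$, $0\le\theta\le1$, form a smooth deformation retraction of $S$ onto $M$. They commute with all isometries preserving $h$. In particular, $M$ is a contractible submanifold without boundary. It is a hypersurface if $\varepsilon=-1$.

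If $\varepsilon=1$, then $h=\cosh k\tau$ along every unit speed geodesic leaving $M$ orthogonally at time $\tau=0$. Moreover,
$$k(k+Q)+c=k^2\operatorname{codim}M,\qquad\Delta r=\frac{Q\cosh kr+c/k}{\sinh kr}>0\quad(r>0).\tag{5}$$

## 4. Solutions of degree zero

Let $h^+$ and $h^-$ be the highest and lowest homogeneous components of a solution $h$, and let $d^+$ and $d^-$ be their degrees. Translation by an element of $N$ does not change $h^+$.

**Lemma 4.1.** *Either $d^+=0$ or $h^+$ is a multiple of $\beta^k$. If $0\in\Lambda$, then $d^-=0$. Whenever $d^\pm=0$, the function $h^\pm$ is a solution with the same $k$, $\varepsilon$ and $c$.*

*Proof.* Dilations are isometries, so $(*)$ splits into homogeneous components. Since $k^2h^2-\|\nabla h\|^2$ is a non-zero constant, $d^-\le0\le d^+$.

If $d^\pm\ne0$, then $h^\pm$ satisfies $(*)$ with $\varepsilon=c=0$. By Lemma 3.5 and homogeneity, $h^+$ is then a multiple of $\beta^k$, respectively $h^-$ is a multiple of $t^{-k}$. The latter means $G(0)\neq0$.

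If $d^\pm=0$, then $h^\pm$ is a limit of the functions $h\circ\delta_\lambda$ and satisfies $(*)$. It could be constant only if $\varepsilon=1$ and $h^\pm=1$, which the first equation in (5) excludes. ∎

**Proposition 4.2.** *Let $h$ be a solution with $d^+=0$ and $0\in\Lambda$. Then $\varepsilon=1$, and one of the following holds.*

- *(a) $h$ is a polynomial in a function of type (ii).*
- *(b) $k$ is even and $h$ is a polynomial in a function of type (iv).*

*If $c\ne kQ$, then $k=1$ in case (a) and $k=2$ in case (b). If $c=kQ$, then $k=1$ or $k$ is even.*

*Proof. Step 1: the symmetry group.* For every $\xi\in\Lambda$, Lemma 4.1 shows that the translate of $h$ by $\xi$ is homogeneous of degree zero. Let $S_1$ be the closed subgroup of $S$ whose left translations preserve $h$. It contains $\xi A\xi^{-1}$ for all $\xi\in\Lambda$, and in particular $A$.

Thus $S_1=N_1A$, where $N_1\le N$ is closed and dilation invariant. So $N_1=\mathfrak v_1\times\mathfrak z_1$ for subspaces with $[\mathfrak v_1,\mathfrak v_1]\subset\mathfrak z_1$. For $\xi\in\Lambda$ we have $\xi\cdot\delta_\lambda(\xi^{-1})\in N_1$, and letting $\lambda\to0$ gives $\xi\in N_1$. The inclusion $N_1\subset\Lambda$ is clear, so $\Lambda=N_1$.

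*Step 2: $M$ is a single orbit.* Let $\mathfrak v_2$ and $\mathfrak z_2$ be the orthogonal complements of $\mathfrak v_1$ and $\mathfrak z_1$. The slice
$$V=\{(y,w,1):y\in\mathfrak v_2,\ w\in\mathfrak z_2\}$$
meets each $S_1$-orbit exactly once and is diffeomorphic to $S_1\backslash S$. The highest component of the polynomial $h(y,w,1)$ is $G(y,w,0)$, which vanishes only at the origin. Hence $|h|$ is proper on $V$.

So $S_1\backslash M$ is a compact manifold without boundary, and it is a deformation retract of $V$. It must therefore be a point. Homogeneity makes $h$ even in $v$, so this point has the form $(0,w,1)$.

Suppose $\varepsilon=-1$. Then $\dim V=1$. Since $[\mathfrak v,\mathfrak v]=\mathfrak z$, this gives $\mathfrak z_2=0$. Evenness then makes $e$ a critical point of $h$, contradicting $(*)$. Thus $\varepsilon=1$.

*Step 3: identification of $h$.* If $\mathfrak z_2=0$, then $M=S_1$. By (4), $\cosh r=1+|\Pi_{\mathfrak v_2}v|^2/(2t)$, and we are in case (a).

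Otherwise choose a unit vector $u\in\mathfrak z_2$ with $w\in\mathbb Ru$. The geodesic $\gamma(\tau)=(0,u\tanh\tau,1/\cosh\tau)$ is orthogonal to $S_1$, and hence to every $S_1$-orbit that it meets. It meets $M$ at some time $\tau_0$. Therefore
$$\cosh k(\tau-\tau_0)=h(\gamma(\tau))=h(0,u\sinh\tau,1).$$
The right side is a polynomial in $\sinh\tau$, so it is invariant under $\tau\mapsto i\pi-\tau$. This forces $\tau_0=0$ and $k$ even. Hence $M=S_1$.

By the Koszul formula, the shape operator of $S_1$ in the direction $u$ vanishes. Indeed, the Lie algebra of $S_1$ is orthogonal to $u$, and its brackets with $u$ are multiples of $u$. The Jacobi equation along $\gamma$ and (F3) now give
$$\Delta r=\tfrac{n_2}2\coth\tfrac r2+\tfrac{n_1}2\tanh\tfrac r2+(m_2-1)\coth r+(m_1+1)\tanh r.\tag{6}$$
Since $k$ is even, (5) shows that this function has period $i\pi$. Thus $n_1=n_2$.

The inclusion $[\mathfrak v_1,\mathfrak v_1]\subset\mathfrak z_1$ means $J_{u'}\mathfrak v_1\subset\mathfrak v_2$ for all $u'\in\mathfrak z_2$. For $u'\neq0$ equality holds by dimension. The function $\Psi$ equals 1 exactly on $S_1$, so Proposition 3.2 gives $\Psi=\cosh^2r$. Its Laplacian is a function of $r$, whence $m_2=m_1+1$. This is case (b).

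*Step 4: the value of $k$.* As a meromorphic function of $r$, the function $\Delta r$ has its poles in $i\pi\mathbb Z$ in case (a), by (4). In case (b) they lie in $\frac{i\pi}2\mathbb Z$, by (6). On the other hand, (5) has a pole at $i\pi/k$ if $c\ne kQ$, and a pole at $2i\pi/k$ if $c=kQ$. The last assertions follow. ∎

**Proposition 4.3.** *If $d^+=0$, then $\Lambda\ne\emptyset$. Thus Proposition 4.2 applies to an $N$-translate of $h$.*

*Proof.* Applying Proposition 4.2 to $h^+$ gives $\varepsilon=1$. Since $d^+=0$, the function $h$ contains no positive power of $t$. So it is bounded on upward vertical rays. By (F2), every geodesic ray leaving $M$ orthogonally therefore ends on $\{t=0\}$.

Suppose $\Lambda=\emptyset$. By (1), the vector field $\nabla h/(th)$ extends smoothly across $\{t=0\}$, where its $\partial_t$-component is $-k$. So each boundary point is the end of exactly one gradient line, and the endpoint map is a diffeomorphism from $\{r=1\}$ onto $N$. But $\{r=1\}$ is a sphere bundle over the contractible manifold $M$, so it is not contractible. This is a contradiction. ∎

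## 5. Solutions of positive degree

Throughout this section, $h$ is the generator from Lemma 3.4, $\varepsilon=\pm1$, and $h^+$ is a multiple of $\beta^k$.

**Lemma 5.1.** *We have $\varepsilon=1$. Either $k=1$, or $k=2$ and $c\ne2Q$. After a left translation,*
$$h=\tfrac12(t^k+t^{-k}),\qquad h_v=0,\qquad h_z=0\qquad\text{along the axis}.\tag{7}$$

*Proof.* Outside a bounded part of the half-space, $|h|\geq\mathrm{const}\cdot\beta^k\geq\mathrm{const}\cdot|\zeta|^k$. So $M$ is bounded in the coordinates $(v,z,t)$.

If $\Lambda=\emptyset$, then $M$ is compact and contractible, hence a point. Then $\varepsilon=1$, and $\cosh r\in\mathcal A$ by (F1), so $k=1$.

If $\Lambda\neq\emptyset$, move a point of $\Lambda$ to the origin and apply Proposition 4.2 to $h^-$. We obtain $\varepsilon=1$ and the stated alternatives, together with the further possibility that $k$ is even and $c=kQ$.

In either case, move a point of $M$ where $t$ is maximal to $e$. The axis then leaves $M$ orthogonally, which gives (7).

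It remains to exclude the case where $k$ is even and $c=kQ$. The polynomial $P=t^k(h+1)$ has constant leading coefficient as a polynomial in $t$. On the axis it equals $\frac12(t^k+1)^2$. So each irreducible complex factor of $P$ vanishes at a point $x_0=(0,0,t_0)$ with $t_0^k=-1$.

The metric and the identities $(*)$ and (7) extend holomorphically to $t\ne0$. At $x_0$ we have $h=-1$ and $dh=0$. By $(*)$, the Hessian operator $\mathcal H$ at $x_0$ satisfies $\mathcal H^2=-k^2\mathcal H$ and $\operatorname{tr}\mathcal H=-k^2$. So it has rank one.

By the holomorphic splitting lemma, there are local coordinates $(y,x)$ in which $h+1=y^2+f(x)$, with $f$ vanishing to order at least 3. Suppose $f\ne0$, and let $j\geq3$ be its order. On $\{y=0\}$, the function $\|\nabla h\|^2$ has order at least $2j-2$, while $k^2(h^2-1)$ has order $j$. This is impossible, so $f=0$.

Thus $P$ is locally a square at each such $x_0$, and all its irreducible factors have even multiplicity. So $P=K^2$, and $K$ is real because $P>0$ on $S$. Then $K/t^{k/2}$ belongs to $\mathcal A=\mathbb R[h]$, although its pole at $t=0$ has order $k/2$. This is a contradiction. ∎

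We assume (7), so that $h^+=\frac12\beta^k$. Below, $H_j$ denotes the component of degree $j$ of a polynomial $H$. The last two conditions in (7) hold for each homogeneous component separately.

The next proposition recovers the corresponding case of [6].

**Proposition 5.2.** *If $k=1$, then $2h$ is of type (iii).*

*Proof.* By (3), the polynomial $H=2th$ satisfies $\Gamma(H)-2HH_s=-4t$. Its highest component is $H_4=|\zeta|^2$.

The component of degree 5 of the equation reads $YH_3=2sH_3$. By Lemma 2.2, $H_3=\langle v_0,\bar\zeta v\rangle$, and (7) gives $v_0=0$. Using (7) again, we get $H=|\zeta|^2+\frac12\langle v,\sigma v\rangle+1$ with $\sigma$ self-adjoint. The equation becomes
$$|\sigma v|^2+2\langle\sigma v,J_zv\rangle=|v|^2.$$
Thus $\sigma^2=1$, and $\sigma$ commutes with every $J_z$. ∎

**Proposition 5.3.** *If $k=2$, then $S$ is symmetric.*

*Proof.* By (3), the polynomial $H=2t^2(h+1)$ satisfies
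$$\Gamma(H)-4HH_s=-16tH,\qquad\mathbf LH-4H_s=(2c-4Q-8)t.\tag{8}$$
Moreover, $H_8=|\zeta|^4$, and $H=(s^2+1)^2$ on the axis.

*Step 1: the highest components.* The component of degree 13 of the first equation in (8) is $YH_7=4sH_7$. Lemma 2.2 and (7) give $H_7=0$. The component of degree 12 is then $YH_6=4sH_6$, and in the same way
$$H_6=\langle\bar\zeta v,\sigma\bar\zeta v\rangle$$
for a self-adjoint operator $\sigma$.

*Step 2: the terms of order at most two in $v$.* By Step 1 and (7),
$$H(0,\zeta)=|\zeta|^4+2s^2+1+2\langle z,Tz\rangle$$
with $T$ self-adjoint. At $v=0$, the first equation in (8) reduces to
$$|H_v(0,\zeta)|^2=16s\bigl(|z|^2-|Tz|^2\bigr).$$
This polynomial identity holds for both signs of $s$, so both sides vanish. Hence $T^2=1$, and $H$ has no terms linear in $v$.

The part of $H$ quadratic in $v$ is $\langle v,\Sigma(\zeta)v\rangle$, where
$$\Sigma(\zeta)=\zeta\sigma\bar\zeta+s\sigma_1+C(z)+\sigma_0.$$
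Here $\sigma_0$, $\sigma_1$ and $C(z)$ are self-adjoint, and $C$ is linear in $z$. At $z=0$, the terms quadratic in $v$ of the same equation give
$$\Sigma^2+2s(1-s^2)\Sigma+(s^4-1)\Sigma_s=(s^2+1)^2.$$
The coefficients of $s^4$, $s^3$ and $s^2$ yield, in turn, $\sigma_1=\sigma^2-1$, $\sigma_0=\sigma^3$ and $\sigma^4=1$. As $\sigma$ is self-adjoint, we obtain $\sigma^2=1$, $\sigma_1=0$ and $\sigma_0=\sigma$.

On the axis, the coefficient of $s$ in the second equation of (8) gives $\operatorname{tr}T=m+c/2-Q$. Since $c\neq2Q$, there is a unit vector $u\in\mathfrak z$ with $Tu=-u$.

The polynomial $H$ vanishes at $v=0$, $\zeta=(0,\pm u)$, so $(0,\pm u)\in\Lambda$. By Lemma 4.1, the translates of $H$ by these points have no terms of degree less than 4. Hence
$$0=\Sigma(0,\pm u)=-J_u\sigma J_u\pm C(u)+\sigma.$$
Adding the two equations shows that $\sigma$ anticommutes with $J_u$.

*Step 3: a divisibility condition.* Consider the component of degree 10 of the first equation in (8). All its terms involving $H_8$ are divisible by $|\zeta|^2$, and $H_7=0$. So $\Gamma(H_6)-4H_6\partial_sH_6$ is divisible by $|\zeta|^2$.

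Complexify, extend inner products bilinearly, and evaluate at $\zeta=(i,u)$, where $|\zeta|^2=0$. Let $E_\pm$ be the $\pm i$-eigenspaces of $J_u$. They are isotropic and are interchanged by $\sigma$. Write $v=v_++v_-$ accordingly, and put
$$y=\sigma\bar\zeta v=2i\sigma v_-\in E_+,\qquad\omega_a=\langle v,e_ay\rangle.$$
At our point, $\partial_vH_6=4iy$, $\partial_{e_a}H_6=2\omega_a$ and $H_6=2i\omega_0$. Thus (2) gives
$$0=8i\Bigl(\omega_0^2-\sum_{a\geq1}\omega_a^2\Bigr)+4i\sum_{a\geq0}\omega_a^2-16i\omega_0^2=-4i\sum_{a\geq0}\langle v,e_ay\rangle^2.$$

Choose $e_1=u$. The terms with $a=0$ and $a=1$ cancel. For $a\geq2$ we have $e_ay\in E_-$, so the remaining terms depend only on $y$ and $v_+$. These two vectors range independently over $E_+$. Consequently,
$$\sum_{a\geq0}\langle x,e_ay\rangle^2=0\qquad\text{for all }x\in\mathfrak v,\ y\in E_+.$$
Substitute $y=y_0-iJ_uy_0$ with $y_0\in\mathfrak v$ and take real parts:
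$$\sum_a\langle x,e_ay_0\rangle^2=\sum_a\langle x,e_aJ_uy_0\rangle^2.$$
The two sides are $|y_0|^2$ times the squared lengths of the projections of $x$ onto $\mathcal C(y_0)$ and $\mathcal C(J_uy_0)$. Therefore
$$\mathcal C(J_uy_0)=\mathcal C(y_0)\qquad\text{for all }y_0\in\mathfrak v.\tag{9}$$

*Step 4: the $J^2$-condition.* For a unit vector $w\in\mathfrak z$ we have $J_wJ_zJ_w^{-1}=J_{2\langle z,w\rangle w-z}$. Hence $J_w\mathcal C(y_0)=\mathcal C(J_wy_0)$. It follows that (9) passes from $u$ to $2\langle u,w\rangle w-u$, and so holds for all unit vectors of $\mathfrak z$. Thus $J_w\mathcal C(y_0)=\mathcal C(y_0)$ for every unit $w$. By (F4), $S$ is symmetric. ∎

**Proposition 5.4.** *If $k=2$, then $h$ is a polynomial in $\Psi\circ g$, where $\Psi$ is of type (iv) and $g$ is an isometry.*

*Proof.* We have just seen that $\Lambda\ne\emptyset$. Translate by an element of $N$ so that $0\in\Lambda$. By Lemma 4.1, $G=G_4+\dots+G_8$, with $G_8=\frac12|\zeta|^4$.

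Since $\iota$ is an isometry, $h\circ\iota$ satisfies $(*)$. Write $h\circ\iota=\tilde G/t^2$. Then $\tilde G=\tilde G_0+\dots+\tilde G_4$, where $\tilde G_j=|\zeta|^4\,G_{8-j}\circ\iota$ is smooth on $S$ and homogeneous of degree $j$. Also $\tilde G_0=\frac12$.

By (3), $\Gamma(\tilde G)-4\tilde G\tilde G_s=-4t^3$. The component of degree $j-2$ expresses $\partial_t\tilde G_j$ polynomially in the coordinates, the functions $\tilde G_1,\dots,\tilde G_{j-1}$ and their derivatives. By induction, $\tilde G_j$ differs from a homogeneous polynomial by a smooth homogeneous function of $(v,z)$. Such a function is itself a polynomial.

So $h\circ\iota$ is a solution with $d^+=0$, $k=2$ and $c\ne2Q$. Apply Propositions 4.3 and 4.2. ∎

*Proof of Main Theorem 3.1.* The listed functions are isoparametric by (1), (4) and Proposition 3.2. The existence statement is Proposition 3.3.

Conversely, let $F\in\mathcal R$ be isoparametric. If $F$ depends only on $t$, it is a Laurent polynomial in the function of type (i). Otherwise $F$ is a polynomial in the function $h$ of Lemma 3.4. If $\varepsilon=0$, Lemma 3.5 gives type (iii) with $\lambda=0$. If $\varepsilon=\pm1$, then by Lemma 4.1 either Proposition 4.3 or the results of this section apply. In all cases $F=p\circ\Phi\circ g$ with $\Phi$ and $g$ as stated.

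It remains to check the condition on $p'$. By (5) and (F1), no regular level set of $\Phi$ is minimal. So Theorem 2.1 excludes a zero of $p'$ at a regular value of $\Phi$. The only other possible value in the range is the minimum $\Phi_0$. If $p-p(\Phi_0)$ vanished there to order $j\geq2$, then $\|\nabla F\|^2$ would be comparable to $|F-p(\Phi_0)|^{2-1/j}$ near the focal variety. This is incompatible with $b$ being $\mathcal C^2$. ∎

## 6. Further results

### 6.1. The focal variety and the mean curvature for type (iv)

The focal variety of $\Psi$ is the subgroup $S_1=\mathfrak v_1\times\mathfrak z_1\times\mathbb R_+$, whose dimension is $\frac12\dim S$. We have $\Psi=\cosh^2r$. By (6), the trace of the shape operator of the tube of radius $r$ is, up to sign,
$$\Delta r=\tfrac{n+m-1}{2}\coth r+\tfrac{m+1}{2}\tanh r.$$
This function has a pole at $i\pi/2$, while the corresponding functions for types (i)–(iii) do not. So these families are not congruent to any of those constructed in [9], [5] or classified in [6, Main Theorem].

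In symmetric spaces one recovers known homogeneous families; see [1].

**Proposition 6.1.** *If $S$ is symmetric, then $S_1$ is a totally geodesic $\mathbb R\mathbf H^l\subset\mathbb C\mathbf H^l$, $\mathbb C\mathbf H^l\subset\mathbb H\mathbf H^l$ or $\mathbb H\mathbf H^2\subset\mathbb O\mathbf H^2$. Moreover, $\Psi\circ g\in\mathcal R$ for every isometry $g$.*

*Proof.* Take non-zero vectors $x\in\mathfrak v_1$ and $u\in\mathfrak z_2$. The submodule $\mathcal C(x)$ has dimension $2m_2$. It contains the $m_2$-dimensional subspaces $J_{\mathfrak z_2}x\subset\mathfrak v_2$ and $J_uJ_{\mathfrak z_2}x\subset\mathfrak v_1$. The second is therefore the orthogonal complement $\mathbb Rx\oplus J_{\mathfrak z_1}x$ of the first. Thus $J_{\mathfrak z_1}\mathfrak v_1\subset\mathfrak v_1$.

It follows that changing the signs of $\mathfrak v_2$ and $\mathfrak z_2$ is an isometric automorphism $\theta$ with fixed point set $S_1$. The dimensions identify $S_1$.

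For $\theta'=g^{-1}\theta g$ we have $\Psi(gx)=\cosh^2\frac12d(x,\theta'x)$. By (F1), the functions $\cosh^2\frac12d(\cdot,x_0)$ span a finite-dimensional space $\mathcal V\subset\mathcal R$, which is invariant under all isometries. The kernel $\cosh^2\frac12d$ lies in $\mathcal V\otimes\mathcal V$. Hence $\Psi\circ g\in\mathcal V\cdot\mathcal V\subset\mathcal R$. ∎

### 6.2. Isoparametric functions outside the classification

If $m=3$ or $m=7$, an irreducible submodule has dimension $m+1$. It therefore satisfies the $J^2$-condition, even when $\mathfrak v$ does not.

**Theorem 6.2.** *Let $S$ be non-symmetric, with $m\in\{3,7\}$. Let $\mathfrak v'\le\mathfrak v$ be a submodule satisfying the $J^2$-condition, and let $\mathfrak w\le\mathfrak v'$ be a subspace that is not a submodule. Then*
$$\Phi=\frac{|\Pi_{\mathfrak w}(\bar\zeta v)|^2}{t\,|\zeta|^2}$$
*is isoparametric. Its family of level sets is not congruent to that of any function in Main Theorem 3.1.*

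*Proof.* Put $K=t\Phi$. We claim that $\Phi$ satisfies equations (4)(ii). By (3), these are equivalent to
$$\Gamma(K)-2KK_s=4K,\qquad\mathbf LK-2K_s=2\dim\mathfrak w.\tag{10}$$

The function $K$ depends only on $\Pi_{\mathfrak v'}v$ and $\zeta$. By (2), on such functions $\Gamma$ and $\mathbf L$ coincide with the corresponding operators of the Damek–Ricci space $S'$ built from $\mathfrak v'$ and $\mathfrak z$. On $S'$, the function $K/t$ is the composition of $|\Pi_{\mathfrak w}v|^2/t$ with the inversion, which is an isometry by (F4). So (10) holds on $S'$. Being a pair of rational identities in $(\Pi_{\mathfrak v'}v,\zeta)$, it holds on $S$ as well. Thus $\Phi$ is isoparametric, and $1+\Phi/2=\cosh r$, where $r$ is the distance from its focal variety.

Suppose the level sets were congruent to those of a function in Main Theorem 3.1. By (F4), all isometries of $S$ preserve $\mathcal R$. So $\cosh r$ or $\cosh^2r$ would belong to $\mathcal R$. In either case $\Phi$ has no pole along $|\zeta|^2=0$, and $K$ is a polynomial.

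But $K$ is homogeneous of degree zero in the variable $\zeta$, so it would be independent of $\zeta$. Then $|\Pi_{\mathfrak w}J_uv|=|\Pi_{\mathfrak w}v|$ for all $v\in\mathfrak v$ and all unit vectors $u\in\mathfrak z$. This makes $\mathfrak w$ a submodule, contrary to the hypothesis. ∎

## References

1. J. Berndt, M. Brück, *Cohomogeneity one actions on hyperbolic spaces*, J. Reine Angew. Math. 541 (2001), 209–235.
2. J. Berndt, F. Tricerri, L. Vanhecke, *Generalized Heisenberg Groups and Damek–Ricci Harmonic Spaces*, Lecture Notes in Math. 1598, Springer, 1995.
3. É. Cartan, *Familles de surfaces isoparamétriques dans les espaces à courbure constante*, Ann. Mat. Pura Appl. 17 (1938), 177–191.
4. M. Cowling, A. H. Dooley, A. Korányi, F. Ricci, *An approach to symmetric spaces of rank one via groups of Heisenberg type*, J. Geom. Anal. 8 (1998), 199–237.
5. B. Csikós, M. Horváth, *Sphere-like isoparametric hypersurfaces in Damek–Ricci spaces*, arXiv:2401.00838.
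6. B. Csikós, M. Horváth, *Classification of certain rational isoparametric functions on Damek–Ricci spaces*, arXiv:2505.10608.
7. E. Damek, *The geometry of a semi-direct extension of a Heisenberg type nilpotent group*, Colloq. Math. 53 (1987), 255–268.
8. E. Damek, F. Ricci, *A class of nonsymmetric harmonic Riemannian spaces*, Bull. Amer. Math. Soc. 27 (1992), 139–142.
9. J. C. Díaz-Ramos, M. Domínguez-Vázquez, *Isoparametric hypersurfaces in Damek–Ricci spaces*, Adv. Math. 239 (2013), 1–17.
10. J. C. Díaz-Ramos, M. Domínguez-Vázquez, V. Sanmartín-López, *Isoparametric hypersurfaces in complex hyperbolic spaces*, Adv. Math. 314 (2017), 756–805.
11. J. Ge, Z. Tang, *Geometry of isoparametric hypersurfaces in Riemannian manifolds*, Asian J. Math. 18 (2014), 117–125.
12. J. Igusa, *On a theorem of Lueroth*, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 26 (1951), 251–253.
13. Q.-M. Wang, *Isoparametric functions on Riemannian manifolds. I*, Math. Ann. 277 (1987), 639–646.
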